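\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}_2}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}
\newcommand{\db}{\bar\partial}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Nonlinear smash products and homological epimorphisms]
{Arens-Michael envelopes of nonlinear smash products, escape sets, and homological epimorphisms}
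\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We compute the Arens-Michael envelope of the smash product attached to an arbitrary action of a finite-dimensional Lie algebra, or of a finitely generated group, on an affine complex scheme. The answer is dynamical: it is written in terms of the sets of points that cannot leave a given polydisc in a given time. Functional calculus with bounds and $\db$-estimates take the place of power series.

We deduce that the envelope is a homological epimorphism in Taylor's sense for the skew polynomial ring of every polynomial self-map of $\CC^N$, for actions of solvable Lie algebras generated by homogeneous derivations of positive degree, and for the crossed product by every H\'enon map. We also exhibit a Koszul Artin-Schelter regular algebra for which this fails, although all its Banach completions are commutative modulo the radical.
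\end{abstract}
\maketitle

\section{Introduction}
Taylor \cite{T2} proposed to view the Arens-Michael envelope $\wh A$ of a finitely generated algebra $A$ as an algebra of noncommutative entire functions. His approach to functional calculus requires $A\to\wh A$ to be a homological epimorphism. For linear commutation relations, that is, for $A=U(\fg)$, it is now known when this happens. After work of Dosiev \cite{Do} and Pirkovskii \cite{Pi1}, Aristov gave a positive answer for nilpotent $\fg$ in \cite{Ar20} and for solvable $\fg$ in \cite{Ar24}. Solvability is necessary by \cite{Pi2}.

Here we turn to nonlinear relations, such as
$$
[x,z_i]=v_i(z_1,\dots,z_N)\qquad\text{or}\qquad xz_i=\varphi_i(z_1,\dots,z_N)\,x,
$$
where the $z_i$ commute and $v$, $\varphi$ are polynomial. We first describe the envelope and then study its homological behaviour.

\subsection*{Arens-Michael envelopes}
Algebras are complex and unital, and completions are Hausdorff. The \emph{Arens-Michael envelope} $\wh A$ is the completion of $A$ with respect to all submultiplicative seminorms.

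Put $P=\CC[z_1,\dots,z_N]$ and $|z|=\max_i|z_i|$. Let $R=P/I$, where $I$ is any ideal, and let $X\subset\CC^N$ be the zero set of $I$. Let $H$ be either $U(\fg)$, for a finite-dimensional Lie algebra $\fg$ acting on $R$ by derivations, or $\CC\Gamma$, for a finitely generated group $\Gamma$ acting on $R$ by automorphisms. The smash product is denoted by $R\#H$.

Take a finite generating set of $\fg$, or a finite symmetric generating set of $\Gamma$. Lift its elements to derivations, respectively endomorphisms, of $P$. We obtain a finite set $\sS$ of polynomial vector fields, or of polynomial self-maps, on $\CC^N$. A \emph{path} is a finite succession of steps. For a map $\varphi\in\sS$, a step is a jump $z\mapsto\varphi(z)$, and it has length~$1$. For a vector field $v\in\sS$, a step is a motion along a solution of $\dot z=e^{i\theta}v(z)$, $\theta\in\mathbb R$, and its length is its duration. For $r\ge1$ and $n\in\Z_+$ the \emph{escape set} is
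$$
K_{r,n}=\{z\in\CC^N:\ \text{no path of length}\le n\text{ from $z$ meets }\{|z|>r\}\}.
$$
These sets are compact. They increase with $r$ and decrease with $n$. For $f\in R$ let $\|f\|_{r,n}$ be the infimum of $\sup_{K_{r,n}}|\tilde f|$ over all representatives $\tilde f\in P$. Put
\begin{equation}\label{norm}
\|f\|_r=\inf\Bigl\{\sum_n r^n\|f_n\|_{r,n}:\ f=\sum_n f_n\ \text{(a finite sum in $R$)}\Bigr\},
\end{equation}
and let $W$ be the completion of $R$ with respect to these seminorms.

\begin{thm}\label{thmA}
\emph{(A)} Let $A=R\#H$. The seminorms \eqref{norm} are submultiplicative, and multiplication induces a topological isomorphism $W\ptn\wh H\cong\wh A$. The continuous characters of $W$ are the points of $X$ with bounded orbit (for $H=U(\fg)$, the fixed points). Thus $\wh A=0$ exactly when there are no such points.

\emph{(B)} Let $\varphi$ be a polynomial self-map of $\CC^N$, $\sigma f=f\circ\varphi$, and $\sS=\{\varphi\}$. The envelope of the skew polynomial ring $P[x;\sigma]$ is its completion with respect to the seminorms $\sum_nf_nx^n\mapsto\sum_nr^n\|f_n\|_{r,n}$.
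\end{thm}

That $\wh A$ is the tensor product of $\wh H$ with \emph{some} completion of $R$ is due to Pirkovskii (Theorem~\ref{Pirk} below). The point is to identify this completion. It was known in terms of power series for various linear actions \cite{Pi3,Ar20,Ar24} and for $N=1$ \cite{Pe,Ar21}; see also \cite{Ko} for skew Laurent rings. We know of no earlier description for general nonlinear actions in several variables.

\subsection*{Homological epimorphisms}
Let $\HH_*$ denote algebraic Hochschild homology. If $E'$ is a right module and $E$ is a left module, then $E'\ptn E$ is regarded as a bimodule in the usual way. We call a homomorphism $A\to B$ to a Fr\'echet algebra a \emph{homological epimorphism} if $\HH_j(A,B\ptn B)=0$ for $j>0$ and multiplication induces an isomorphism $\HH_0(A,B\ptn B)\cong B$.

Suppose that $A$ is of \emph{finite type}, that is, it has a resolution $F_\bullet$ by finitely generated free bimodules. This is so for all algebras in Theorems~\ref{thmB} and~\ref{thmD}. Then the definition says that $B\ptn_AF_\bullet\ptn_AB\to B\to0$ is exact. This is Taylor's notion of localization \cite{T2}, called a weak homological epimorphism in \cite{AP}. In \cite{Ar20,Pi3} the complex is also required to be admissible; see Remark~\ref{adm}.

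Apart from enveloping algebras, positive results are known for free algebras \cite{T2}, for commutative algebras \cite{Pi3,BM}, and for a list of quantum algebras \cite{Pi3}. For Ore extensions, the difficult step in the method of \cite{Pi3} is to show that $R\to W$ is a homological epimorphism; see the discussion in \cite[\S\,1]{Ar24}. Our main result is the following.

\begin{thm}\label{thmB}
The map $A\to\wh A$ is a homological epimorphism in each of the following cases.
\begin{enumerate}
\item $A=\CC[z_1,\dots,z_N][x;\sigma]$, where $\sigma$ is an arbitrary endomorphism.
\item $A=R\#U(\fg)$, where $R=\bigoplus_{j\ge0}R_j$ is an arbitrary finitely generated commutative graded algebra, and $\fg$ is solvable and generated by elements that act as homogeneous derivations of positive degrees.
\item $A=\CC[z_1,z_2]\rtimes\Z$, where the generator of $\Z$ acts by a H\'enon map, that is, by a composition of maps $(z_1,z_2)\mapsto(z_2,p(z_2)-az_1)$ with $\deg p\ge2$ and $a\ne0$.
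\end{enumerate}
\end{thm}

In (2) the algebra $R$ may be singular or non-reduced, and nothing is assumed about $R_0$. For instance, (2) covers $R[\hbar][x;\hbar\delta]$ for \emph{every} derivation $\delta$ of every finitely generated commutative algebra $R$: give $R$ degree $0$ and $\hbar$ degree~$1$. Cases (2) and (3) come from a general criterion.

\begin{df}\label{sep}
An action is \emph{separated} (for a given choice of $P$ and $\sS$) if for every $r$ there are $r'\ge r$ and $C$ with the following property. Whenever a finite sequence $f_0,f_1,\dots$ in $R$ has sum zero and $\|f_m\|_{r',m}\le r'^{\,-m}$ for all $m$, we have $\|f_0+\dots+f_n\|_{r,n}\le Cr^{-n}$ for all $n$.
\end{df}

\begin{thm}\label{thmC}
Suppose that the action is separated. Then $R\to W$ is a homological epimorphism. Suppose also that some orbit in $X$ is bounded and, in the group case, that $\Gamma$ is of type $FP_\infty$ over $\CC$. Then $R\#H\to\wh{R\#H}$ is a homological epimorphism if and only if $H\to\wh H$ is. For $H=U(\fg)$ this means that $\fg$ is solvable.
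\end{thm}

The last sentence relies on \cite{Ar20,Ar24}, which we use and do not reprove. We do not know whether separatedness can be dropped from Theorem~\ref{thmC}. So the homological question for arbitrary ungraded actions remains open.

The failure for non-solvable $\fg$ is caused by the finite-dimensional representations of a Levi factor. One might therefore expect a positive answer for every regular algebra whose representations look like those of a nilpotent Lie algebra. This is false.

\begin{thm}\label{thmD}
Let $A$ be generated by $t,p,x,e_+,e_-,e_0$ subject to
$$
[x,p]=t^2,\qquad[e_0,e_\pm]=\pm2te_\pm,\qquad[e_+,e_-]=te_0,
$$
all other pairs of generators commuting. Then $A$ is a Noetherian Koszul Artin-Schelter regular domain, and every Banach completion of $A$ is commutative modulo its radical. Every finite-dimensional simple module is one-dimensional, and its annihilator is generated by a centralizing sequence. Nevertheless, $A\to\wh A$ is not a homological epimorphism.
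\end{thm}

Section~\ref{PR} collects the tools, among them a division theorem with bounds that is proved in the Appendix. In Section~\ref{ES} we relate escape sets to Banach algebras and verify separatedness. Section~\ref{PM} contains the proofs of the four theorems and an application.

\section{Preliminary results}\label{PR}
The letter $C$ denotes constants that may change from line to line. They never depend on the integers $n,m$ or on the elements being estimated.

\subsection*{Exactness}
Consider spaces with countable families of seminorms. A continuous linear map $T$ is \emph{strict} if for each continuous seminorm $p$ there is a continuous seminorm $q$ such that $\inf\{p(x):Tx=y\}\le q(y)$ for all $y$ in the range of $T$. We use three standard facts.
\begin{itemize}
\item An exact complex with strict maps has an exact completion \cite[III, \S\,2, no.~12]{Bo1}.
\item An exact complex of Fr\'echet spaces stays exact after applying $\ptn E$, if $E$ is a Fr\'echet space and either $E$ or all the terms are nuclear \cite[Appendix~1]{EP}.
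\item The envelope of a finitely generated algebra is a nuclear Fr\'echet algebra, and $\wh H$ is a Hopf $\ptn$-algebra \cite{Pi3,Pi1}.
\end{itemize}

\begin{lm}[cf.\ {\cite[\S\,1]{T2}}]\label{abs}
Let $A$ be a finitely generated algebra of finite type, and let $A\to\wh A$ be a homological epimorphism. For each Fr\'echet left $\wh A$-module $E$, the homology $\HH_*(A,\wh A\ptn E)$ is $E$, concentrated in degree $0$. The same holds for right modules.
\end{lm}
\begin{proof}
Let $B_j=\wh A\ptn\wh A^{\ptn j}\ptn E$ be the bar resolution of $E$; it is contractible. Consider the double complex $F_i\otimes_{A\otimes A^{op}}(\wh A\ptn B_j)$. For fixed $i$ it resolves $F_i\otimes_{A\otimes A^{op}}(\wh A\ptn E)$. For fixed $j$ it resolves $B_j$, by the hypothesis and nuclearity. Compare the two computations of the total homology.
\end{proof}

A seminorm on $R$ is \emph{stable} if every element of $H$ acts boundedly. It suffices to check this on generators.

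\begin{thm}[{\cite[\S\,2]{Pi2}}]\label{Pirk}
Let $\widetilde R$ be the completion of $R$ with respect to all stable submultiplicative seminorms. Then multiplication induces a topological isomorphism $\widetilde R\ptn\wh H\cong\wh{R\#H}$.
\end{thm}

\subsection*{Three estimates}
In this subsection $L$ is an arbitrary compact subset of $\{|z|\le r\}$ and $0<\ep\le1$. We write $L^\ep$ for the closed $\ep$-neighbourhood of $L$ in the norm $|\cdot|$, and $\|f\|_L=\sup_L|f|$. A finitely generated $P$-module with a fixed set of generators carries the quotient seminorms, also denoted by $\|\cdot\|_L$. All constants below are independent of $L$ and $\ep$.

\begin{thm}\label{div}
For each homomorphism $T$ of finitely generated $P$-modules there are $C$ and $d$ such that
$$
\inf\{\|x\|_L:Tx=y\}\le C\ep^{-d}\|y\|_{L^\ep}
$$
for all $y$ in the range of $T$.
\end{thm}

\begin{lm}\label{nuc}
The identity of $P$ induces a nuclear map, of nuclear norm at most $C\ep^{-3N}$, from the completion for $\|\cdot\|_{L^\ep}$ to the completion for $\|\cdot\|_L$. Hence
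$$
\|F\|_{L\times L'}\le(\|\cdot\|_L\otimes_\pi\|\cdot\|_{L'})(F)\le C\ep^{-3N}\|F\|_{L^\ep\times L'}
$$
for each compact $L'$ and each $F\in P\otimes P$.
\end{lm}
\begin{proof}
Let $E_s$ be the closure of $P$ in $L^2(L^s)$. By the mean value property, evaluation at a point of $L^{s-\ep/3}$ has norm at most $C\ep^{-N}$ on $E_s$. So the restrictions $E_\ep\to E_{2\ep/3}\to E_{\ep/3}$ have Hilbert-Schmidt norms at most $C\ep^{-N}$, and $E_{\ep/3}\to C(L)$ has norm at most $C\ep^{-N}$. This proves the first claim. The second follows because the supremum norm on a product is the injective tensor norm.
\end{proof}

For a tuple $b=(b_1,\dots,b_N)$ in a commutative Banach algebra $B$ with $\|1\|\le1$, put
$$
\rho_b(z)=\inf\Bigl\{\sum_i\|c_i\|:\ c_i\in B,\ \sum_i(z_i-b_i)c_i=1\Bigr\}\in[0,\infty].
$$
Note that $\rho_b(z)\le1$ if $|z|\ge1+\max_i\|b_i\|$. The next lemma is a quantitative form of Waelbroeck's calculus; cf.\ \cite{Wa,Fe}.

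\begin{lm}\label{calc}
If $\rho_b\le1/\ep$ outside $L$, then $\|f(b)\|\le C\ep^{-2N}\|f\|_{L^\ep}$ for all $f\in P$. Here $C$ depends only on $N$ and $r$.
\end{lm}
\begin{proof}
We use the following formula \cite[I, \S\,4]{Bo2}. Let $h\in C_c^\infty(\CC^N)$ equal $1$ near the joint spectrum of $b$, and let $u_i\colon\CC^N\to B$ be smooth with $\sum(z_i-b_i)u_i=1-h$. Then
$$
f(b)=\frac{N!}{(2\pi i)^N}\int f\,du_1\wedge dz_1\wedge\dots\wedge du_N\wedge dz_N,
$$
and the integrand vanishes outside the support of $h$.

Take a partition of unity $(\chi_\nu)$ subordinate to closed polydiscs $D_\nu$ of radius $\ep/4$, with bounded overlap and $|\nabla\chi_\nu|\le C/\ep$. Let $h$ be the sum of those $\chi_\nu$ for which $D_\nu$ meets $L$. Then $h=1$ near $L$, which contains the spectrum, and $h$ is supported in $L^\ep$. For each remaining $\nu$ let $a$ be the centre of $D_\nu$, and choose $c^\nu$ with $\sum(a_j-b_j)c_j^\nu=1$ and $\sum\|c_j^\nu\|\le2/\ep$. On $D_\nu$ the element $\sum(z_j-b_j)c_j^\nu$ is within $1/2$ of $1$. Summing over these $\nu$, put
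$$
u_i=\sum_\nu\chi_\nu\,c_i^\nu\Bigl(\sum_j(z_j-b_j)c_j^\nu\Bigr)^{-1}.
$$
Then $\|\nabla u_i\|\le C\ep^{-2}$, and the formula gives the estimate.
\end{proof}

\section{Escape sets}\label{ES}
\subsection*{Escape sets and Banach algebras}
\begin{lm}\label{marg}
\emph{(A)} For each $r$ there is $C\ge1$ such that $(K_{r,n})^\ep\subset K_{r+1,n}$ whenever $\ep\le C^{-n}$.

\emph{(B)} $\|sf\|_{r,n+1}\le\|f\|_{r,n}$ for all $s\in\sS$ and $f\in R$.
\end{lm}
\begin{proof}
(A) The elements of $\sS$ are Lipschitz on $\{|z|\le r+2\}$. Two paths with the same steps therefore diverge at most exponentially in their length while they stay there. For vector fields this is Gronwall's inequality.

(B) The lifts preserve $I$, so we may take $R=P$. A map in $\sS$ sends $K_{r,n+1}$ into $K_{r,n}$. For a vector field and $z\in K_{r,n+1}$, the complex trajectory of $z$ is holomorphic on the unit disc and takes values in $K_{r,n}$. Apply Cauchy's inequality to the composition of $f$ with it.
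\end{proof}

For a polynomial map or vector field $g$, fix polynomials $\Theta^g_{ij}$ such that
\begin{equation}\label{hef}
g_i(z)-g_i(w)=\sum_j\Theta^g_{ij}(z,w)(z_j-w_j).
\end{equation}

\begin{pr}\label{dom}
Let $B$ be the completion of $R$ for a stable submultiplicative seminorm, and let $b_i\in B$ be the image of $z_i$. There are $r$ and $C$ such that, for all $n$, we have $\rho_b\le C^n$ outside $K_{r,n}$ and $\|f\|_B\le C^{n+1}\|f\|_{r+1,n}$ for $f\in R$.
\end{pr}
\begin{proof}
Passing to an equivalent norm, assume that $\|1\|\le1$. Put $r=1+\max\|b_i\|$. We claim that a step of length $\ell$ from $z$ to $z'$ satisfies $\rho_b(z)\le C^\ell\rho_b(z')$, provided that it stays in $\{|z|\le r\}$ except possibly for its endpoint.

Let the step be a jump along $\varphi$. The corresponding endomorphism $\sigma$ is bounded on $B$, and $\sigma b_i=\varphi_i(b)$. Applying it to $\sum(z_i'-b_i)c_i=1$ gives $\sum(\varphi_i(z)-\varphi_i(b))\sigma c_i=1$. The claim follows from \eqref{hef}.

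Let the step be a solution $z(t)$, $0\le t\le\ell$, of $\dot z=v(z)$, where the factor $e^{i\theta}$ is absorbed in $v$. Let $\delta$ be the corresponding bounded derivation of $B$, so that $\delta b_i=v_i(b)$. Take $c_i(\ell)$ with $\sum(z_i'-b_i)c_i(\ell)=1$, and solve backwards the linear system
$$
\dot c_j=-\delta c_j-\sum_i\Theta^v_{ij}(z(t),b)\,c_i.
$$
For $E(t)=\sum(z_i(t)-b_i)c_i(t)$, formula \eqref{hef} gives $\dot E=-\delta E$. Since $E(\ell)=1$ and $\delta1=0$, we get $E\equiv1$. The coefficients of the system are uniformly bounded, so Gronwall's inequality proves the claim.

If $z\notin K_{r,n}$, some path of length at most $n$ leads from $z$ to $\{|z|\ge r\}$, where $\rho_b\le1$. Stopping it on first arrival, we get $\rho_b(z)\le C^n$. Now apply Lemma~\ref{calc} to any representative of $f$, with $L=K_{r,n}$ and $\ep=C^{-n}$, and use Lemma~\ref{marg}(A).
\end{proof}

We need a variant for skew polynomial rings. Let $\sS=\{\varphi\}$ and $\sigma f=f\circ\varphi$. Write $|\sum g_\alpha z^\alpha|_s=\sum|g_\alpha|s^{|\alpha|}$, where $s\ge1$, and put
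$$
\nu_{s,n}(f)=\inf\Bigl\{\sum_k|g_{0k}|_s\cdots|g_{nk}|_s:\ f=\sum_kg_{0k}\cdot\sigma g_{1k}\cdots\sigma^ng_{nk}\Bigr\}\qquad(f\in P).
$$

\begin{pr}\label{nu}
For each $s$ there is $C$ such that $\nu_{s,n}(f)\le C^{n+1}\|f\|_{s+2,n}$ for all $n$ and $f$.
\end{pr}
\begin{proof}
The seminorm $\nu_{s,n}$ is submultiplicative. In the completion, the tuples $b^{(j)}=(\sigma^jz_i)_i$, $0\le j\le n$, have entries of norm at most $s$, and $b^{(j+1)}=\varphi(b^{(j)})$. By \eqref{hef}, we have $\rho_{b^{(j)}}(z)\le C\rho_{b^{(j+1)}}(\varphi(z))$ for $|z|\le s+1$. Also $\rho_{b^{(j)}}(z)\le1$ for $|z|\ge s+1$. Hence $\rho_{b^{(0)}}\le C^n$ outside $K_{s+1,n}$. Conclude by Lemmas~\ref{calc} and~\ref{marg}(A).
\end{proof}

Let $\cT$ be the completion of $R[u]$ with respect to the seminorms
$$
\sum_nf_nu^n\mapsto\sum_nr^n\|f_n\|_{r,n}.
$$
For $R=P$, Lemmas~\ref{nuc} and~\ref{marg}(A) show that $\cT$ is nuclear and that $\cT\ptn\cT$ is the completion of $(R\otimes R)[u,v]$ with respect to
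\begin{equation}\label{TT}
\sum_{n,m}F_{nm}u^nv^m\mapsto\sum_{n,m}r^{n+m}\|F_{nm}\|_{K_{r,n}\times K_{r,m}}.
\end{equation}
Both statements pass to quotients, so they hold for every $R$.

The seminorms \eqref{norm} are the quotient seminorms for the map $R[u]\to R$, $u\mapsto1$. Dividing an element of its kernel by $1-u$ amounts to taking partial sums. So, for a separated action, multiplication by $1-u$ is strict, and we get an exact sequence
\begin{equation}\label{tel}
0\to\cT\xrightarrow{1-u}\cT\to W\to0.
\end{equation}

\subsection*{Separated actions}
\begin{pr}\label{gr}
Let $R$ be graded by $\Z_+$, and let $\fg$ be generated by elements acting as homogeneous derivations of positive degrees. Then the action is separated.
\end{pr}
\begin{proof}
Choose homogeneous generators $z_i$ of degrees $w_i\ge0$ and homogeneous lifts of the derivations. Put $\Delta_\lambda z=(\lambda^{w_i}z_i)_i$. If $z(t)$ is a trajectory of a field of degree $d$, then so is $\Delta_\lambda z(\lambda^dt)$. Let $w=\max w_i$, let $q=2^D$, where $D$ is the largest degree in $\sS$, and write $n'=\lfloor n/q\rfloor$. Then
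$$
\Delta_\lambda K_{r,n}\subset K_{r,m}\quad(0<|\lambda|\le1,\ |\lambda|m\le n),\qquad\Delta_2K_{r,n}\subset K_{2^wr,n'}.
$$
Taking $|\lambda|=1$, we see that passing to the homogeneous component $f^j$ of $f$ does not increase $\|\cdot\|_{r,n}$. Moreover, for $n\ge1$ and all $m$,
\begin{equation}\label{scal}
\|f^j\|_{r,n}\le e^{jm/n}\|f\|_{r,m},\qquad\|f^j\|_{r,n}\le2^{-j}\|f\|_{2^wr,n'}.
\end{equation}
The first inequality is trivial for $m\le n$; for $m>n$ take $\lambda=n/m$. Since $I$ is homogeneous, these statements hold in $R$.

Given $r$, choose $a>0$ with $2^a\ge r$, and then $r'\ge2^wr$ with $e^a/r'\le(2r)^{-q}$. Let $(f_m)$ be as in Definition~\ref{sep}. The case $n=0$ is trivial, so let $n\ge1$. Put $F=f_0+\dots+f_{n'}$. Since $q(n'+1)>n$, we have
$$
\|f_{n'+1}+\dots+f_n\|_{r,n}\le2r'^{\,-n'-1}\le2(2r)^{-n}.
$$
We also have $\|F\|_{r',n'}\le2$. By the second inequality in \eqref{scal}, the components $F^j$ with $j>an$ contribute at most $4\cdot2^{-an}\le4r^{-n}$ to $\|F\|_{r,n}$. For $j\le an$ we use $F=-\sum_{m>n'}f_m$ and the first inequality:
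$$
\|F^j\|_{r,n}\le\sum_{m>n'}(e^a/r')^m\le2(2r)^{-n}.
$$
There are at most $an+1$ such $j$. Altogether $\|f_0+\dots+f_n\|_{r,n}\le Cr^{-n}$.
\end{proof}

\begin{pr}\label{hen}
The action of $\Z$ on $\CC[z_1,z_2]$ by a H\'enon map $\varphi$ is separated.
\end{pr}
\begin{proof}
Take $\sS=\{\varphi,\varphi^{-1}\}$ and let $d=\deg\varphi$. We use the following facts from \cite{BS}. The Green functions $G^\pm\ge0$ are continuous and plurisubharmonic, and $G^\pm\circ\varphi=d^{\pm1}G^\pm$. The function $G=\max(G^+,G^-)$ satisfies $|G-\log^+|z||\le C_0$ for some $C_0>0$. Its zero set $K$ is the set of points with bounded orbit, and $(dd^cG)^2=0$ outside $K$.

Thus $G$ is maximal outside $K$ \cite{Kl}. Comparing $\log|F|$ with an affine function of $G$ on $\{0<G<2s\}$, we get
\begin{equation}\label{two}
\|F\|_{\{G\le s\}}^2\le\|F\|_K\,\|F\|_{\{G\le2s\}}\qquad(F\in P,\ s>0).
\end{equation}
Further, $\max_{|j|\le n}G\circ\varphi^j=d^nG$. Put $s=d^{-n}(\log r+C_0)$, and take $r'\ge2$ with $\log r'\ge2\log r+3C_0$. Then $K_{r,n}\subset\{G\le s\}$ and $\{G\le2s\}\subset K_{r',n}$.

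Let $(f_m)$ be as in Definition~\ref{sep}, and put $F=f_0+\dots+f_n=-\sum_{m>n}f_m$. The first expression gives $\|F\|_{r',n}\le2$, and the second gives $\|F\|_K\le r'^{\,-n}$. By \eqref{two}, $\|F\|_{r,n}\le\sqrt2\,r^{-n}$.
\end{proof}

\begin{exm}\label{heis}
Let $R=\CC[t,p]$ and $\delta=t^k\partial/\partial p$, where $k\ge1$. Then
$$
K_{r,m}=\{|t|\le r,\ |p|+m|t|^k\le r\}.
$$
This set contains the disc $\{p=0,\ |t|^k\le1/\max(1,m)\}$. By Cauchy's inequality, the coefficient of $t^{kn}$ in $f$ has modulus at most $\max(1,m)^n\|f\|_{r,m}\le n!\,3^m\|f\|_{r,m}$. Hence
\begin{equation}\label{low}
1/n!\le\|t^{kn}\|_r\le r^{2n}/n!\qquad(r\ge3),
\end{equation}
where the upper bound comes from taking $m=n$ in \eqref{norm}. For $k=1$ the algebra $R[x;\delta]$ is the enveloping algebra of the Heisenberg Lie algebra, and \eqref{low} agrees with \cite[Theorem~1.1]{Ar20}.
\end{exm}

\section{Proofs of main results and an application}\label{PM}

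\begin{proof}[Proof of Theorem~\ref{thmA}]
(A) We have $\|fg\|_{r,n+m}\le\|f\|_{r,n}\|g\|_{r,m}$, so $\|\cdot\|_r$ is submultiplicative. It is stable by Lemma~\ref{marg}(B). By Proposition~\ref{dom}, every stable submultiplicative seminorm is dominated by some $\|\cdot\|_r$. Thus $W=\widetilde R$, and Theorem~\ref{Pirk} applies.

Paths from a point $z\in X$ stay in $X$. So the orbit of $z$ is bounded if and only if $z\in\bigcap_nK_{r,n}$ for some $r$. In that case $|f(z)|\le\|f\|_r$ for all $f\in R$. Conversely, suppose that evaluation at $z$ is continuous on the completion for some $\|\cdot\|_r$. Then $\rho_b(z)=\infty$ there, and the orbit is bounded by Proposition~\ref{dom}. For vector fields, bounded complex trajectories are constant by Liouville's theorem. Finally, $W\ne0$ if and only if $W$ has a continuous character.

(B) The seminorms are submultiplicative, because $fx^n\cdot gx^m=f\,\sigma^n(g)x^{n+m}$ and $K_{r,n+m}=K_{r,n}\cap\varphi^{-n}(K_{r,m})$. Conversely, take a submultiplicative seminorm with $\|1\|\le1$ and $\|z_i\|,\|x\|\le s$. Since
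$$
g_0\cdot\sigma g_1\cdots\sigma^ng_n\,x^n=g_0xg_1x\cdots xg_n,
$$
we have $\|fx^n\|\le s^n\nu_{s,n}(f)$. Apply Proposition~\ref{nu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(1) \emph{The homology of $\cT\ptn\cT$.} Let $F_\bullet\to R$ be a resolution by finitely generated free $R\otimes R$-modules, with $F_0=R\otimes R$. Give $F_j[u,v]$ the seminorms \eqref{TT}. The quotient seminorms on $R[u,v]$ are
\begin{equation}\label{M}
\sum_{n,m}r^{n+m}\|f_{nm}\|_{r,\max(n,m)}.
\end{equation}
Indeed, one inequality comes from restriction to the diagonal, and the other from the lifts $f\otimes1$ and $1\otimes f$.

Apply Theorem~\ref{div} in $\CC^{2N}$ to each differential, with $L=K_{r,n}\times K_{r,m}$ and $\ep=C^{-n-m}$. By Lemma~\ref{marg}(A), $L^\ep\subset K_{r+1,n}\times K_{r+1,m}$. The loss $C\ep^{-d}$ is absorbed by increasing $r$. So all maps in $F_\bullet[u,v]\to R[u,v]\to0$ are strict. Completing, we find that $\HH_*(R,\cT\ptn\cT)$ is concentrated in degree $0$ and equals the completion $M$ of $R[u,v]$ for \eqref{M}.

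(2) \emph{The homology of $W\ptn W$.} We claim that
\begin{equation}\label{Mex}
0\to M\xrightarrow{1-v}M\xrightarrow{v\mapsto1}W\ptn\cO(\CC)\to0
\end{equation}
is exact. The last term is the completion of $R[u]$ for the seminorms $\sum_nr^n\|g_n\|_r$. The map $v\mapsto1$ is continuous because $\|f\|_r\le r^{n+m}\|f\|_{r,\max(n,m)}$. It is strict because $\|f\|_{r,\max(n,m)}\le\|f\|_{r,m}$.

To see that $1-v$ is strict, fix $r$ and take $r'$ from Definition~\ref{sep}. Fix $n$, and suppose that $\sum_mf_{nm}=0$. Put
$$
G_m=f_{n0}+\dots+f_{nm},\qquad\Sigma_n=\sum_mr'^{\,m}\|f_{nm}\|_{r',\max(n,m)}.
$$
For $m<n$ we have $\|G_m\|_{r,n}\le\Sigma_n$. For $m\ge n$, apply Definition~\ref{sep} to the sequence $0,\dots,0,G_n,f_{n,n+1},\dots$, where $G_n$ has index $n$. In both cases
$$
\|G_m\|_{r,\max(n,m)}\le Cr'^{\,n}r^{-m}\Sigma_n.
$$
Multiplying by $(r/2)^{n+m}$ and summing, we obtain strictness. This proves the claim.

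The spaces $\cT$ and $W$ are nuclear, so \eqref{tel} gives exact sequences of $R$-bimodules
\begin{gather*}
0\to\cT\ptn\cT\xrightarrow{1-v}\cT\ptn\cT\to\cT\ptn W\to0,\\
0\to\cT\ptn W\xrightarrow{1-u}\cT\ptn W\to W\ptn W\to0.
\end{gather*}
By the first sequence and \eqref{Mex}, $\HH_*(R,\cT\ptn W)$ is $W\ptn\cO(\CC)$, in degree $0$. On this space of $W$-valued entire functions, $1-u$ is injective and has cokernel $W$. By the second sequence, $\HH_*(R,W\ptn W)$ is $W$, in degree $0$. The isomorphism is induced by multiplication, as one checks on polynomials. So $R\to W$ is a homological epimorphism.

(3) \emph{The smash product.} We reduce to the trivial $H$-module, as is done for Hopf algebras in \cite{Pi1}. Put $A=R\#H$, and let $S$ be the antipode. We have $\wh A\cong W\ptn\wh H$. The anti-automorphism of $A$ that equals the identity on $R$ and $S$ on $H$ also gives $\wh A\cong\wh H\ptn W$. Therefore
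$$
\wh A\ptn\wh A\cong\wh H\ptn(W\ptn W)\ptn\wh H
$$
as $R$-bimodules. By Step~(2) and nuclearity, $\HH_*(R,\wh A\ptn\wh A)$ is $\wh A\ptn\wh H$, in degree~$0$.

Compose this identification with the automorphism $y\otimes h\mapsto\sum yh_{(1)}\otimes h_{(2)}$ of $\wh A\ptn\wh H$, whose inverse is $y\otimes h\mapsto\sum yS(h_{(1)})\otimes h_{(2)}$. The resulting isomorphism is induced by
$$
\beta\colon\wh A\ptn\wh A\to\wh A\ptn\wh H,\qquad\beta(y\otimes fh)=\sum yfh_{(1)}\otimes h_{(2)}.
$$
Here $y\in\wh A$, $f\in R$ and $h\in H$. The map $\beta$ turns the action $h\cdot(y\otimes y')=\sum yS(h_{(1)})\otimes h_{(2)}y'$ into left multiplication on the factor $\wh H$. Followed by the counit, $\beta$ is the multiplication of $\wh A$.

For every $A$-bimodule $Y$ there is a spectral sequence \cite{St}
$$
\operatorname{Tor}_i^H(\CC,\HH_j(R,Y))\Rightarrow\HH_{i+j}(A,Y),
$$
in which $H$ acts on $\HH_0(R,Y)$ as above. Let $E_\bullet$ be a resolution of the trivial right $H$-module by finitely generated free modules. Let $D_\bullet$ be the complex $E_\bullet\otimes_H\wh H\to\CC\to0$. We conclude that $A\to\wh A$ is a homological epimorphism if and only if $\wh A\ptn D_\bullet$ is exact.

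By Theorem~\ref{thmA}, $\wh A\ne0$. Since $\wh A$ is nuclear and contains $\CC$ as a complemented subspace, $\wh A\ptn D_\bullet$ is exact if and only if $D_\bullet$ is. This condition does not involve $R$. Taking $R=\CC$, we see that it holds if and only if $H\to\wh H$ is a homological epimorphism.

Let $H=U(\fg)$. For solvable $\fg$, the map $H\to\wh H$ is a homological epimorphism by the main theorem of \cite{Ar24}. Otherwise $\fg$ retracts onto a nonzero Levi factor $\mathfrak s$, and $H_3(\mathfrak s,\wh U(\mathfrak s))$ is a direct summand of $H_3(D_\bullet)$. The algebra $\wh U(\mathfrak s)$ is a product of matrix algebras \cite[\S\,7]{T2}, so the trivial module is a direct summand of it. Since $H_3(\mathfrak s,\CC)\ne0$, the complex $D_\bullet$ is not exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $\wh A=0$, there is nothing to prove. So (2) and (3) follow from Theorem~\ref{thmC} and Propositions~\ref{gr} and~\ref{hen}. For (3), note that $\wh{\CC\Z}=\cO(\CC^\times)$, so the complex $D_\bullet$ is the exact complex $0\to\cO(\CC^\times)\xrightarrow{\zeta-1}\cO(\CC^\times)\to\CC\to0$.

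We prove (1). Let $A=P[x;\sigma]$ and $\sigma f=f\circ\varphi$. For $k=0,1$ the $P$-bimodule $Px^k$ is resolved by the Koszul complex of the elements $\varphi^k_i(z)-w_i$ of $P\otimes P=\CC[z,w]$. Tensoring it with $A$ on both sides gives a complex $F^k_\bullet$ of finitely generated free $A$-bimodules. We have $A\otimes A=\bigoplus_{n,m}Px^n\otimes Px^m$, and on the summand $(n,m)$ the complex $F^k_\bullet$ is the Koszul complex of the elements $\varphi_i^{n+k}(z)-w_i$. So $F^k_\bullet$ resolves $A\otimes_PPx^k\otimes_PA\cong\bigoplus_{n,m}P$, with augmentation
\begin{equation}\label{aug}
F(z,w)\mapsto F(z,\varphi^{n+k}(z)).
\end{equation}
Consider the sequence
\begin{equation}\label{int}
0\to A\otimes_PPx\otimes_PA\to A\otimes_PA\to A\to0,
\end{equation}
whose first map is $a\otimes x\otimes a'\mapsto ax\otimes a'-a\otimes xa'$. Its part of degree $l$ in $x$ is $P^l\to P^{l+1}\to P$. This is the augmented chain complex, with coefficients in $P$, of an interval cut into $l$ segments. So \eqref{int} is exact, and the cone of a lifting $F^1_\bullet\to F^0_\bullet$ is a finite free resolution of $A$.

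By Theorem~\ref{thmA}(B), the topology that $\wh A\ptn\wh A$ induces on $A\otimes A$ is given by \eqref{TT}. The automorphism $\Psi(z,w)=(z,w-\varphi^{n+k}(z))$ turns the summand $(n,m)$ of $F^k_\bullet$ into the fixed Koszul complex of the elements $-w_i$. The sets $L=\Psi(K_{r,n}\times K_{r,m})$ lie in a polydisc independent of $n$ and $m$. The exponential divergence estimate in the proof of Lemma~\ref{marg}(A) gives $L^\ep\subset\Psi(K_{r+1,n}\times K_{r+1,m})$ for $\ep=C^{-n-m-1}$. By Theorem~\ref{div}, the differentials of $F^k_\bullet$ are strict.

Put $l=n+m+k$. The quotient of $\|\cdot\|_{K_{r,n}\times K_{r,m}}$ under \eqref{aug} is at least $\|\cdot\|_{r,l}$. It is at most $\nu_{r,l}$: in a product $g_0\cdot\sigma g_1\cdots\sigma^lg_l$, lift the first $n+1$ factors to functions of $z$ and the others to functions of $w$. By Proposition~\ref{nu}, it is therefore at most $C^{l+1}\|\cdot\|_{r+2,l}$.

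It follows that $\wh A\ptn_AF^k_\bullet\ptn_A\wh A$ resolves the completion of the corresponding term of \eqref{int}, where every copy of $P$ in degree $l$ carries the seminorms $r^l\|\cdot\|_{r,l}$. The standard contraction of the interval has norm $O(l+1)$. Hence the completion of \eqref{int} is exact, and so is the augmented completed cone.
\end{proof}

\begin{rem}\label{adm}
Suppose that in case (2) we have $R_0=\CC$ and $\fg$ is positively graded compatibly with the action. Then the complex is even admissible, so $A\to\wh A$ is a homological epimorphism in the stronger sense of \cite{Ar20}. Indeed, take a graded resolution $F_\bullet$. The complex is then the completion of a graded complex with finite-dimensional components of polynomially growing dimension. Its seminorms have the form $\sum_nr^n|y_n|$, with fixed norms $|\cdot|$ on the components. By the open mapping theorem, cycles of degree $n$ have preimages whose norm is larger by a factor of at most $C^{n+1}$. Auerbach bases turn this into a linear contraction with a bound of the same form, and such a contraction is continuous. We do not claim admissibility in the other cases.
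\end{rem}

\begin{proof}[Proof of Theorem~\ref{thmD}]
(1) \emph{Structure.} The algebra $A$ is the Rees algebra of the tensor product of $U(\fsl)$ and the first Weyl algebra. The element $t$ is central and regular of degree $1$, and $A/tA$ is a polynomial ring. So $A$ is a Noetherian Koszul Artin-Schelter regular domain, and it is of finite type.

In a Banach completion, $t^2=[x,p]$ is quasinilpotent by the Kleinecke-Shirokov theorem. Being central, $t$ lies in the radical, and the quotient by the radical is commutative. In particular, the annihilator of a finite-dimensional simple module is generated by $t$ and by shifts of the other five generators. This is a centralizing sequence.

(2) \emph{A consequence of exactness.} Let $A'=\CC[t,p][x;t^2\partial/\partial p]$. It is both a subalgebra of $A$ and the quotient of $A$ by the ideal generated by $\fsl=\operatorname{span}(e_+,e_-,e_0)$. Consider the $A$-bimodule $Y=\wh A\ptn\wh{A'}$. By Theorem~\ref{thmB}(2) and Lemma~\ref{abs}, $\HH_*(A',Y)$ is $\wh A$, in degree $0$.

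The bimodules $(A\otimes_{A'}A)\otimes\bigwedge^j\fsl$ form a resolution of $A$. The differential is that of Chevalley and Eilenberg, with the bracket multiplied by $t$; exactness follows by passing to the associated graded Koszul complex. Since $A$ is free over $A'$ on both sides, $\HH_*(A,Y)$ is the homology of a complex $\wh A\otimes\bigwedge^\bullet\fsl$ with continuous differentials. As $\fsl$ is unimodular and kills $\wh{A'}$, the top differential is, up to signs,
$$
\partial\colon\wh A\to\wh A^{\,3},\qquad y\mapsto(ye_+,ye_-,ye_0).
$$
Suppose that $A\to\wh A$ is a homological epimorphism. By Lemma~\ref{abs}, $\HH_3(A,Y)=\HH_2(A,Y)=0$. Then $\partial$ is injective with closed range, hence a topological embedding. We show that it is not.

(3) \emph{Approximate cycles.} Let $\Omega=e_0^2+2(e_+e_-+e_-e_+)$. This element is central. At $t=1$ it acts by $k(k+2)$ on the simple $\fsl$-module $V_k$ of dimension $k+1$. Put
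$$
y_n=\prod_{k=1}^n\bigl(\Omega-k(k+2)t^2\bigr).
$$
The group $SU(2)$ acts on $A$ through the adjoint action on $\fsl$. Let $\Pi=3\int\chi(g)\,g\,dg$ be the projection onto the isotypic component of type $V_2$, where $\chi$ is the character of $V_2$.

By Kostant's theorem \cite{Kos}, the vectors of weight $2$ in this component of $U(\fsl)$ form the space $\CC[\Omega]e_+$. So at $t=1$ we have $\Pi(e_+^{n+1}e_-^n)=Q(\Omega)e_+$ with $\deg Q\le n$. The left side annihilates $V_1,\dots,V_n$, because $e_+^{n+1}$ does and annihilators are invariant. By homogeneity,
$$
\Pi(e_+^{n+1}e_-^n)=c_n\,y_ne_+\qquad(c_n\in\CC).
$$
To find $c_n$, set $t=0$ and restrict to the sphere on which $e_0$ is real, $e_-=\overline{e_+}$ and $\Omega=1$. There $\Pi$ is an orthogonal projection for the invariant probability measure, and $\int|e_+|^2=1/6$. By Jensen's inequality,
$$
c_n=\int|e_+|^{2n+2}\Big/\int|e_+|^2\ \ge\ 6^{-n}.
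$$
Each element $g(e_+^{n+1}e_-^n)$ is a product of $2n+1$ factors from a bounded subset of $\fsl$. Also $y_n$ is invariant, and the vectors $ge_+$ span $\fsl$. So for every submultiplicative seminorm and every $\xi\in\fsl$ we have $\|y_n\xi\|\le C^{n+1}$. Thus $\partial(y_n/n!)\to0$.

On the other hand, the image of $y_n$ in $A'$ is $\pm\frac12n!\,(n+2)!\,t^{2n}$. By \eqref{low} with $k=2$ and Theorem~\ref{thmA}, the image of $y_n/n!$ does not tend to $0$ in $\wh{A'}$. So $y_n/n!$ does not tend to $0$ in $\wh A$, a contradiction.
\end{proof}

Finally, Theorem~\ref{thmA} gives a nonlinear counterpart of the decay estimate for powers in \cite[\S\,4]{Ar20}.

\begin{co}
For each homomorphism $\pi$ from $R\#H$ to a Banach algebra there are $r$ and $C$ such that
$$
\|\pi(f)^n\|^{1/n}\le C\|f\|_{r,n}\qquad(f\in R,\ n\ge1).
$$
\end{co}
\begin{proof}
For some $r$ we have $\|\pi(f^n)\|\le C\|f^n\|_r\le Cr^n\|f\|_{r,n}^n$.
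\end{proof}

\section{Appendix. Proof of Theorem~\ref{div}}
The argument follows the scheme of cohomology with bounds \cite[\S\,7.6]{Ho}, with the scale $\ep$ in place of the unit scale.

Lift $T$ to free modules, and append to its matrix a presentation matrix of the target. This reduces the theorem to the case of a polynomial matrix $Q_1$ acting between free modules. Let $f=Q_1g_0$, where $g_0$ is a polynomial vector. We may assume that $L\ne\emptyset$ and $\|f\|_{L^\ep}=1$. Extend $Q_1$ to an exact sequence of matrices $Q_1,Q_2,\dots,Q_{N+1}$ over $P$.

Let $U_0$ be the interior of the polynomial hull of $L^\ep$. It is pseudoconvex, it lies in $\{|z|\le r+1\}$, and $|f|\le1$ on it. Put
$$
U_j=\{z:\operatorname{dist}(z,\CC^N\setminus U_0)>j\ep/(N+4)\}.
$$
These sets are pseudoconvex too \cite[\S\,2.6]{Ho}. Hulls commute with translations, so the hull $\wh L$ of $L$ is at distance at least $\ep$ from $\CC^N\setminus U_0$. For $1\le j\le N+1$ choose $\chi_j\in C_c^\infty(U_j)$ equal to $1$ on $U_{j+1}$, with derivatives of order $k$ bounded by $C_k\ep^{-k}$.

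By Malgrange's theorems \cite[Chapter~VI, \S\,1]{Ma}, $C^\infty(\CC^N)$ is flat over $P$, and a polynomial matrix has closed range on $C^\infty(\CC^N)$. By the open mapping theorem, for each $k$ there are $k'$ and $C$ with the following property. If $\phi\in\operatorname{Im}Q_j$ is supported in $\{|z|\le r+1\}$, then $\phi$ has a smooth preimage whose $C^k$-norm on this polydisc is at most $C\|\phi\|_{C^{k'}}$.

Using this, solve successively
$$
Q_1g_1=\chi_1f,\qquad Q_jg_j=\chi_j\db g_{j-1}\quad(2\le j\le N+1),
$$
where $g_j$ is a vector of $(0,j-1)$-forms. This is possible because $Q_{j-1}\db g_{j-1}=0$ on $U_j$. Choose the orders of differentiability in advance, starting from the last equation, and use Cauchy's inequalities for $f$. Then all the $g_j$ are bounded by $C\ep^{-d}$ for some $d$. On $U=U_{N+2}$ we have $Q_1g_1=f$ and $Q_jg_j=\db g_{j-1}$.

H\"ormander's theorem \cite[\S\,4.4]{Ho} solves the $\db$-equation in $L^2(U)$ with a constant depending only on $r$ and $N$. Solve
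$$
\db h_{N+1}=g_{N+1},\qquad\db h_j=g_j-Q_{j+1}h_{j+1}\quad(j=N,\dots,2).
$$
Each right side is $\db$-closed, because $Q_jQ_{j+1}=0$. The vector $g=g_1-Q_2h_2$ is holomorphic on $U$, satisfies $Q_1g=f$, and has $L^2$-norm at most $C\ep^{-d}$. By the mean value property, $\|g\|_L\le C\ep^{-d-N}$.

It remains to replace $g$ by a polynomial vector. Since $Q_1(g-g_0)=0$, flatness of holomorphic germs over $P$ and Cartan's Theorem~B give $g-g_0=Q_2\psi$ with $\psi$ holomorphic on $U$. By the Oka-Weil theorem, $\psi$ is a uniform limit on $\wh L\subset U$ of polynomial vectors $\psi_k$. Then $g_0+Q_2\psi_k$ are polynomial preimages of $f$, and they converge to $g$ uniformly on $L$. \qed

\end{document}
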